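\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\Om{\Omega}
\def\ga{\gamma}
\def\si{\sigma}
\def\R{\mathbb{R}}
\def\frA{\mathfrak{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\vn{\mathbf{n}}
\def\vm{\mathbf{m}}
\def\vp{\mathbf{p}}
\def\vq{\mathbf{q}}
\newcommand{\coH}{{\overline{H}}}
\newcommand{\wn}{{\widetilde{n}}}
\newcommand{\wE}{{\widetilde{E}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Zakharov Model in a Bounded Domain\\ below the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
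\maketitle

\begin{abstract}
We study the quantum Zakharov system in an arbitrary smooth bounded domain of
dimension $d\le5$. We prove global well-posedness, with unconditional uniqueness,
for large data in the energy space and in classes of infinite energy. In three
dimensions it suffices to take the density in $L_2$ and the field in $H^s_0$ with
$s>2/3$. The earlier theory, due to Chueshov, requires $d\le3$ and $H^2$ regularity
of both. In the dissipative case we show that all these phase spaces have one and
the same finite dimensional global attractor. Its trajectories are analytic in
time, and also in space wherever the loads are analytic. The proofs rest on a
trilinear estimate derived from spectral cluster bounds and on a high--low
frequency splitting which is valid on the whole time semi-axis.
\end{abstract}

\section*{Introduction}
Let $\Om\subset\R^d$, $d\le5$, be a bounded domain with $C^\infty$ boundary.
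This paper deals with the equations
\begin{equation}\label{QZ}
\left\{\begin{array}{l}
n_{tt}-\Delta\left(n+|E|^2\right)+h^2\Delta^2n+\alpha n_t=f(x),\\[2mm]
iE_t+\Delta E-h^2\Delta^2E+i\ga E-nE=g(x),
\end{array}\right.\qquad x\in\Om,\ t>0,
\end{equation}
under the boundary conditions
\begin{equation}\label{bc}
n=\Delta n=0,\qquad E=\Delta E=0\qquad\mbox{on }\partial\Om.
\end{equation}
The density $n$ and the load $f$ are real, the field $E$ and the load $g$ are
complex, $h>0$ and $\alpha,\ga\ge0$. The model describes Langmuir and ion-acoustic
waves in a dense quantum plasma \cite{GHGO,HS}. For $d=2,3$ its conservation laws
bound $(n_t;n;E)$ in the energy space $H^{-1}\times H^1\times H^2$, see \cite{SSS}.

The Cauchy problem in the whole space was treated in \cite{GZG,JLS,FN}, among
other works. In particular, Fang and Nakanishi \cite{FN} proved global
well-posedness in $H^{-2}\times L_2\times L_2$ on $\R^d$ for $d\le5$. The
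dispersive estimates behind this theory fail in a bounded domain. On the circle,
Choi \cite{Choi} used Fourier restriction norms to obtain local solutions of low
regularity and global solutions of finite energy. For general bounded domains the
strongest result known to us is that of Chueshov \cite{Ch}. For $d\le3$ he proved
that (\ref{QZ}), (\ref{bc}) is globally well-posed in
$L_2\times(H^2\cap H^1_0)\times(H^2\cap H^1_0)$, and that for $\alpha,\ga>0$ there
is a finite dimensional global attractor whose trajectories are $C^\infty$ in time
(and in space, for smooth loads). His phase space asks for one more derivative of
$n$ than the energy does, and his argument needs $H^2(\Om)$ to be an algebra.

Our goal is to improve these theorems in three respects.
\begin{itemize}
\item We prove global well-posedness and the existence of the attractor in the
energy space and below it. For $d=1,2,3$ we allow $n\in L_2$ and $E\in H^s$ with
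$s>0$, $s>1/3$, $s>2/3$ respectively. Uniqueness holds among all weak solutions
which are bounded in the phase space.
\item We cover all $d\le5$. These are exactly the dimensions in which the energy
is bounded below for every value of the mass (Remark~\ref{r:range}).
\item We replace $C^\infty$ regularity of the attractor by analyticity.
\end{itemize}
We assume nothing about the size of the data or the geometry of $\Om$.

Two estimates carry the proof. The first is Proposition~\ref{p:tri}. At spatial
frequency $\mu$ the density is almost constant on time intervals of length
$\mu^{-3}$, while the field crosses the domain in such a time. Averaging over these
intervals gains up to one derivative over the Sobolev embedding. The input is the
spectral cluster theorem of Smith and Sogge \cite{SS}. The link between clusters
and square function estimates is classical (see \cite{SS}); cluster bounds were
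applied to nonlinear waves in domains in \cite{BLP}, and frequency dependent time
intervals are used in \cite{BGT}. The second estimate is the a priori bound of
Proposition~\ref{p:hl}, a variant of Bourgain's high--low method \cite{B}. We let
both parts of the field evolve in the full potential $n$. Then no iteration in
time is needed, and we obtain dissipativity although the energy may be infinite.

The Lyapunov functions and the splitting used for asymptotic compactness are
adapted from \cite{Ch}; for attractors obtained from nonlinear smoothing in the
classical periodic Zakharov system see \cite{ET}. Stabilizability estimates and
their application to time shifts come from \cite{CL,GT,Ch}. Analytic or Gevrey
regularity of attractors of other weakly damped equations was obtained in
\cite{HR,Sh}.

Section~\ref{s:main} contains the statements. We prove Theorem~\ref{t:wp} on
well-posedness in Section~\ref{s:wp} and Theorem~\ref{t:at} on the attractor in
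Section~\ref{s:at}.

\section{Statements of the main results}\label{s:main}
Let $A=-\Delta$ be the Dirichlet Laplacian in $H=L_2(\Om)$ and $L=A+h^2A^2$. For
$s\in\R$ let $H_s$ be the scale generated by $A$, with the norms
$\|u\|_s=\|A^{s/2}u\|$, and let $\coH_s$ be its complexification. We have
$H_s\subset H^s(\Om)$ for $s\ge0$ and $H_s=(H^s\cap H^1_0)(\Om)$ for $1\le s<5/2$,
see \cite{Tr}. We write $\vn=(n_t;n)$, and likewise $\vm,\vp,\vq$, and set
\[
\cN_\ell=H_{\ell-2}\times H_\ell,\qquad
|\vn|_\ell^2=\|n_t\|_{\ell-2}^2+\|n\|_\ell^2,\qquad
\cH^{\ell,s}=\cN_\ell\times\coH_s .
\]
Thus $\cH^{1,2}$ is the energy space and $\cH^{2,2}$ is the phase space of
\cite{Ch}. Throughout, $f\in H$ and $g\in\coH$. The problem takes the form
\begin{gather}
n_{tt}+\alpha n_t+Ln+A|E|^2=f,\qquad iE_t-LE-nE+i\ga E=g,\label{eq}\\
(n_t;n;E)|_{t=0}=Y_0=(n_1;n_0;E_0).\label{id}
\end{gather}

\begin{definition}
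Let $s_d=\max\{\frac{d-1}3,\frac{d-2}2\}$, so that
$s_d=0,\frac13,\frac23,1,\frac32$ for $d=1,\dots,5$. We call $(\ell,s)$
\emph{admissible} if
\begin{equation}\label{adm}
0\le\ell\le2,\quad \ell>\tfrac d2-2,\quad s_d<s<\ell+2,\quad
\tfrac75\ell<\min\{2s-s_d,\,s+1\}.
\end{equation}
\end{definition}
The pairs $(1,2)$, $(\frac32,2)$, $(\frac32,3)$, $(2,3)$ are admissible for all
$d\le5$, and $(2,2)$ is admissible for $d\le4$. Every $s\in(s_d,2)$ is allowed,
with $\ell=0$ if $d\le3$ and with $\ell$ slightly larger than $d/2-2$ if $d=4,5$.

\begin{definition}
A \emph{weak solution} in $\cH^{\ell,s}$ on $[0,T]$ is a function
$Y=(n_t;n;E)\in L_\infty(0,T;\cH^{\ell,s})$ which satisfies (\ref{eq}) in the sense
of $\coH_{-5}$-valued distributions, together with (\ref{id}).
\end{definition}
This makes sense because $nE,|E|^2\in L_1(\Om)\subset\coH_{-3}$. By the equations,
a weak solution is weakly continuous in $\cH^{\ell,s}$. The energy is $V=V_0+V_1$,
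where
\begin{align*}
V_0(\vn)&=\tfrac12\left[\|n_t\|_{-1}^2+\|n\|^2+h^2\|n\|_1^2\right]-(f,n)_{-1},\\
V_1(n,E)&=(LE,E)+(n,|E|^2)+2\Re(g,E).
\end{align*}

\begin{theorem}\label{t:wp}
Let $d\le5$, $h>0$, $\alpha,\ga\ge0$, and let $(\ell,s)$ be admissible. For each
$Y_0\in\cH^{\ell,s}$ and $T>0$ there is exactly one weak solution $Y(t)=S_tY_0$ on
$[0,T]$. The map $(t,Y_0)\mapsto S_tY_0$ is continuous from
$[0,\infty)\times\cH^{\ell,s}$ to $\cH^{\ell,s}$ and is bounded on bounded sets.
Moreover:
\begin{enumerate}
\item[{\bf(1)}] If $\|Y^1\|_{\cH^{\ell,s}},\|Y^2\|_{\cH^{\ell,s}}\le R$, then
\begin{equation}\label{lip}
\|S_tY^1-S_tY^2\|_{\cH^{0,0}}\le C_{T,R}\|Y^1-Y^2\|_{\cH^{0,0}},\qquad t\in[0,T].
\end{equation}
\item[{\bf(2)}] If $\ell\ge1$ and $s\ge2$, then
\begin{equation}\label{en}
V(Y(t))+\int_0^t\left[\alpha\|n_t\|_{-1}^2+2\ga V_1(n,E)-2\ga\Re(g,E)\right]d\tau=V(Y_0).
\end{equation}
\end{enumerate}
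\end{theorem}

By a global attractor we mean a compact, strictly invariant set which attracts
every bounded set uniformly in the norm of the phase space.

\begin{theorem}\label{t:at}
Let $d\le5$ and $\alpha,\ga,h>0$. There is a set $\frA$ which is the global
attractor of $(\cH^{\ell,s},S_t)$ for every admissible pair $(\ell,s)$. It has the
following properties.
\begin{enumerate}
\item[{\bf(1)}] $\frA$ has finite fractal dimension in each of these spaces.
\item[{\bf(2)}] $\frA$ is bounded in $H_2\times H_4\times\coH_4$.
\item[{\bf(3)}] There is $M>0$ such that every full trajectory in $\frA$ satisfies
\begin{equation}\label{an}
\sup_{t\in\R}\left\{\|n^{(k)}(t)\|_4+\|E^{(k)}(t)\|_4\right\}\le M^{k+1}k!,
\qquad k=0,1,2,\dots
\end{equation}
Hence it extends holomorphically to the strip $|\Im t|<1/M$.
\item[{\bf(4)}] If $f,g\in C^\infty(\overline\Om)$, then each space-time derivative
of $n$ and $E$ is bounded on $\overline\Om\times\R$, uniformly over these
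trajectories. If $f,g$ are real analytic in an open set $\omega\subset\Om$, then
$n$ and $E$ are real analytic in $\omega\times\R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:range}
Suppose that $d\ge6$ and $0\in\Om$. Take $E=\lambda^{d/2}\varphi(\lambda x)$,
$n=-c\lambda^{d-2}|\varphi(\lambda x)|^2$ and $n_t=0$, with
$0\ne\varphi\in C_0^\infty$ and $c>0$ small. The leading terms of $V$ as
$\lambda\to\infty$ are $h^2\lambda^4\|\Delta\varphi\|^2$ and a negative multiple of
$\lambda^{d-2}$ which is quartic in $\varphi$. So $V\to-\infty$ at fixed $\|E\|$ if
$d\ge7$, and also if $d=6$ and the amplitude of $\varphi$ is large. This explains
the restriction $d\le5$. We do not claim that (\ref{adm}) is optimal. In particular
we do not reach $E_0\in L_2$, which is allowed on $\R^d$ \cite{FN}. The borderline
pair $(2,4)$ is treated in \cite{Ch} for $d\le3$.
\end{remark}

\section{Proof of Theorem~\ref{t:wp}}\label{s:wp}
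We work on $[0,T)$ and treat two cases at once: either $T<\infty$, and constants
may depend on $T$, or $T=\infty$ and $\alpha,\ga>0$. The letter $\delta$ denotes a
positive number which may decrease from line to line. Factors $e^{-\delta t}$
carry information only when $T=\infty$.

\subsection{Products and spectral clusters}
The numbers $\mu,\nu\ge1$ and $K\ge2$ are powers of $2$. Let $P_\mu$ be the spectral
projector of $A^{1/2}$ on $[\mu,2\mu)$, or on $[0,2)$ if $\mu=1$. Put
$u_\mu=P_\mu u$, $P_{<K}=\sum_{\mu<K}P_\mu$ and $P_{\ge K}=1-P_{<K}$. Elliptic
regularity and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{bern}
\|\nabla^ku_\mu\|\le C\mu^k\|u_\mu\|,\qquad
\|\nabla^ku_\mu\|_{L_\infty}\le C\mu^{k+d/2}\|u_\mu\|.
\end{equation}
If $z$ vanishes on $\partial\Om$, then by interpolation
\begin{equation}\label{int}
\|z\|_r\le C\mu^r\max_{0\le k\le3}\mu^{-k}\|z\|_{H^k(\Om)},\qquad 0\le r<5/2.
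\end{equation}
Therefore
\begin{equation}\label{dy}
\|u_\mu\bar v_\nu\|_r\le C\mu^r\nu^{d/2}\|u_\mu\|\|v_\nu\|,\qquad
\nu\le\mu,\quad 0\le r<5/2.
\end{equation}
Summing over $\mu$ and $\nu$ we get, for $0\le r\le2$,
\begin{equation}\label{pr}
\|uv\|_r\le C\|u\|_a\|v\|_b\qquad\mbox{if }a,b>r,\quad a+b>r+d/2.
\end{equation}
For $r=0,1,2$ one may replace $a,b>r$ by $a,b\ge r$, by the Leibniz rule and the
H\"older and Sobolev inequalities. Since $d/2<3$, the case $r=0$ and duality give
\begin{equation}\label{pr3}
\|nu\|_{a-3}\le C\|n\|\|u\|_a,\qquad 0\le a\le3.
\end{equation}
Next, let
\begin{equation}\label{rho}
0\le\rho\le2,\qquad \rho>d/2-2.
\end{equation}
Then there is $\theta\in(0,1)$, with $\theta=1-d/4$ if $\rho=0$, such that
\begin{equation}\label{form}
|(n,|z|^2)|+|(n_t,|z|^2)|\le C|\vn|_\rho\,\||z|^2\|_{2-\rho}
\le C|\vn|_\rho\|z\|^\theta\|z\|_2^{2-\theta}.
\end{equation}
For $\rho>0$ this is (\ref{pr}) with $a=b=2-\theta$ and $\theta$ small. If $\rho=0$,
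then $d\le3$, and we use $\|\nabla z\|_{L_4}\le C\|z\|_{1+d/4}$ and Agmon's inequality
\begin{equation}\label{agm}
\|z\|_{L_\infty}\le C\|z\|^{1-d/4}\|z\|_2^{d/4}.
\end{equation}

Let $\chi_\lambda$ be the spectral projector of $A^{1/2}$ on $[\lambda,\lambda+1]$,
$\lambda\ge1$. Smith and Sogge \cite{SS} (see the introduction and the final
section there) proved that $\|\chi_\lambda\|_{L_2\to L_q}$ is at most
$C\lambda^{\frac23(\frac12-\frac1q)}$ if $d=2$, $2\le q\le8$, and at most
$C\lambda^{d(\frac12-\frac1q)-\frac12}$ if $d=3$, $q\ge5$ or $d\ge4$, $q\ge4$.
Consequently
\begin{equation}\label{cl}
\|\chi_\lambda u\|_{L_4}\le C\lambda^{s_d/2}\|u\|.
\end{equation}
Here for $d=3$ we interpolate between $q=2$ and $q=5$, and the case $d=1$ is
elementary. We shall often use that $d/2\le1+s_d$.

\begin{lemma}\label{l:bi}
Let $\nu\le\mu$, $0\le r<5/2$, and let $J$ be an interval with $|J|\le\mu^{-3}$. Let
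$u,v$ be Lipschitz functions on $J$ with values in $P_\mu\coH$ and $P_\nu\coH$. Then
\[
\Big\|\int_Ju\bar v\,dt\Big\|_r\le C\mu^{r-4}\nu^{1+s_d}[u]_J[v]_J,\qquad
[u]_J=\sup_J\|u\|+\int_J\|iu_t-Lu\|\,dt.
\]
\end{lemma}
\begin{proof}
Duhamel's formula writes $u$ as a superposition, of total norm at most $[u]_J$, of
free waves restricted to subintervals of $J$. The same is true of $v$. So we may
assume that $u=e^{-itL}\varphi$, $v=e^{-itL}\psi$ and $J\subset[0,\mu^{-3}]$. Denote
the integral by $\cB(\varphi,\psi)$, and let $\beta<\infty$ be the norm of
$\cB:P_\mu\coH\times P_\nu\coH\to\coH_r$.

Let $\nu\le\mu/4$. We integrate $i(u\bar v)_t=(Lu)\bar v-u\overline{Lv}$ over $J$,
with $L^{-1}\varphi$ in place of $\varphi$, and apply (\ref{dy}) to the boundary
terms. This gives
\[
\beta\le\|L^{-1}P_\mu\|\,\|LP_\nu\|\,\beta+C\mu^{r-4}\nu^{d/2}
\le\beta/4+C\mu^{r-4}\nu^{1+s_d},
\]
as required.

Let $\nu\ge\mu/2$. By the Leibniz rule, H\"older's inequality and (\ref{int}), it
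suffices to prove (and to apply also to $v$) the estimate
\begin{equation}\label{sq}
\Big\|\Big(\int_0^{\mu^{-3}}|\nabla^ke^{-itL}\varphi|^2dt\Big)^{1/2}\Big\|_{L_4}
\le C\mu^{k+(s_d-3)/2}\|\varphi\|,\qquad k\le3.
\end{equation}
Write $\varphi=\sum_j\varphi^j$, where $\varphi^j$ lies in the spectral subspace
$X_j\subset P_\mu\coH$ on which $j\le\mu^{-3}L<j+1$. The spectrum of $A^{1/2}$ on
$X_j$ lies in an interval of bounded length. Applying (\ref{cl}) to $z$ and $A^2z$
and using $L_4$ elliptic regularity and interpolation, we get
$\|\nabla^kz\|_{L_4}\le C\mu^{k+s_d/2}\|z\|$ for $z\in X_j$. Define $Q=\mu^{-3}L-j$
on $X_j$, so that $\|Q\|\le1$. For $t=\mu^{-3}\tau$, $0\le\tau\le1$, we have
\[
e^{-itL}\varphi=\sum_{m\ge0}\frac{(-i\tau)^m}{m!}\sum_je^{-ij\tau}Q^m\varphi^j .
\]
By Parseval's identity on $[0,2\pi]$,
\[
\Big\|\int_0^1\Big|\sum_je^{-ij\tau}\nabla^kQ^m\varphi^j\Big|^2d\tau\Big\|_{L_2}
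\le2\pi\sum_j\|\nabla^kQ^m\varphi^j\|_{L_4}^2\le C\mu^{2k+s_d}\|\varphi\|^2 .
\]
Taking square roots and summing over $m$ we obtain (\ref{sq}).
\end{proof}

For a time interval $I$ we set
\begin{align*}
\|u\|_{\cS^a(I)}&=\|u\|_{L_\infty(I;\coH_a)}+\|iu_t-Lu\|_{L_\infty(I;\coH_{a-3})},\\
\|\phi\|_{\cW^r(I)}&=\|\phi\|_{L_\infty(I;H_{-r})}+\|\phi_t\|_{L_\infty(I;H_{-r-2})}.
\end{align*}
These norms impose no extra condition on a weak solution. Indeed, by (\ref{pr3}),
\begin{equation}\label{ES}
\|E\|_{\cS^a(I)}\le C\sup_I\,(1+\|n\|)\|E\|_a+C\|g\|,\qquad 0\le a\le3.
\end{equation}

\begin{proposition}[Trilinear estimate]\label{p:tri}
Let $|I|\le1$, $a,b\ge0$ and
\begin{equation}\label{rab}
0\le r<\tfrac52,\qquad \tfrac75r<1+\min\{a,b\},\qquad \tfrac75r+s_d\le a+b .
\end{equation}
Let $\phi,u,v\in L_\infty(I;L_2(\Om))$, and assume that one of them takes values in
the span of finitely many eigenfunctions of $A$. Then
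\[
\Big|\int_I\!\int_\Om\phi\,u\bar v\,dx\,dt\Big|\le
C|I|^{2/3}\|\phi\|_{\cW^r(I)}\|u\|_{\cS^a(I)}\|v\|_{\cS^b(I)} .
\]
\end{proposition}
\begin{proof}
Let $\|\phi\|_{\cW^r(I)}=1$. The last hypothesis allows us to expand $u$ and $v$
dyadically. For $J\subset I$ let $x_\mu(J)$ be the root mean square over $J$ of
$\|u_\mu\|+\mu^{-3}\|(i\partial_t-L)u_\mu\|$, and define $y_\nu(J)$ from $v_\nu$ in
the same way. We claim that for $\nu\le\mu$
\begin{equation}\label{block}
\Big|\int_I\!\int_\Om\phi\,u_\mu\bar v_\nu\Big|\le
C|I|^{2/3}\mu^{7r/5-1}\nu^{1+s_d}x_\mu(I)y_\nu(I).
\end{equation}
If $|I|\le\mu^{-3}$, this follows from (\ref{dy}), since $|I|\le|I|^{2/3}\mu^{-1}$.

Otherwise divide $I$ into $k\le2|I|\mu^3$ equal intervals $J$ with
$|J|\le\mu^{-3}$. The oscillation of $\|u_\mu\|$ on $J$ is at most
$\int_J\|(i\partial_t-L)u_\mu\|dt$. Hence $[u_\mu]_J\le2x_\mu(J)$, and similarly
$[v_\nu]_J\le2y_\nu(J)$. Fix $t_J\in J$ and put $r'=2+r/5$. Then $r\le r'\le r+2$
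and $r'<5/2$. By interpolation,
\[
\|\phi(t)-\phi(t_J)\|_{-r'}\le C\mu^{-3(r'-r)/2},\qquad t\in J.
\]
We estimate the contribution of $\phi(t_J)$ by Lemma~\ref{l:bi}, and that of
$\phi-\phi(t_J)$ by (\ref{dy}) with the index $r'$:
\[
\Big|\int_J\!\int_\Om\phi\,u_\mu\bar v_\nu\Big|\le
C\mu^{-3}\big(\mu^{r-1}+\mu^{(3r-r')/2}\big)\nu^{1+s_d}x_\mu(J)y_\nu(J).
\]
Since $(3r-r')/2=7r/5-1$ and $\sum_Jx_\mu(J)y_\nu(J)\le kx_\mu(I)y_\nu(I)$, we
obtain (\ref{block}).

By (\ref{rab}), $\mu^{7r/5-1-a}\nu^{1+s_d-b}\le(\nu/\mu)^\eps$ with
$\eps=a+1-7r/5>0$. Also $\sum_\mu\mu^{2a}x_\mu(I)^2\le C\|u\|^2_{\cS^a(I)}$, and
likewise for $v$. So Schur's test sums (\ref{block}) over $\nu\le\mu$. The terms
with $\nu>\mu$ are symmetric.
\end{proof}

\subsection{Related linear problems}
Let $T_t$ be the semigroup generated by $m_{tt}+\alpha m_t+Lm=0$. It commutes with
$A$, and $|T_t\vm|_r\le Ce^{-\delta t}|\vm|_r$ on $[0,T)$ for every $r$ (see, e.g.,
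\cite[Lemma~2.1]{Ch}). For an interval $I\subset[0,t]$ put
\[
\cD_I[F](t)=\int_IT_{t-\tau}(AF(\tau);0)\,d\tau .
\]
\begin{lemma}\label{l:pl}
We have $|\cD_I[F](t)|_r\le C\int_Ie^{-\delta(t-\tau)}\|F(\tau)\|_r\,d\tau$. If
$|I|\le1$, $a,b\ge0$ and (\ref{rab}) holds, then
\begin{equation}\label{duh}
|\cD_I[\Re(u\bar v)](t)|_r\le
C|I|^{2/3}e^{-\delta\,{\rm dist}(t,I)}\|u\|_{\cS^a(I)}\|v\|_{\cS^b(I)}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is clear. Let $\Psi$ be a unit vector of $\cN_r$ whose components
are finite sums of eigenfunctions. Define $\phi(\tau)$ by
$(\phi(\tau),F)=(T_{t-\tau}(AF;0),\Psi)_{\cN_r}$. The generator of $T_t$ is bounded
from $\cN_{r+2}$ to $\cN_r$, so
$\|\phi(\tau)\|_{-r}+\|\phi_\tau(\tau)\|_{-r-2}\le Ce^{-\delta(t-\tau)}$. Now apply
Proposition~\ref{p:tri} and take the supremum over $\Psi$.
\end{proof}
On longer intervals we apply (\ref{duh}) to pieces of length at most one and sum.

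Let $\Pi=P_{<\Lambda}$ be a Galerkin projector. No constant below depends on
$\Lambda$. Given a real function $n$, let $U(t,\tau)$ be the unitary propagator of
$iz_t=Lz+\Pi(nz)$ in $\Pi\coH$. We also consider in $\Pi\coH$ the equation
\begin{equation}\label{sch}
iE_t-LE-\Pi(nE)+i\ga E=\Pi g.
\end{equation}
The multipliers $E$ and $E_t+\ga E$ give
\begin{gather}
\|E(t)\|\le e^{-\ga t}\|E(0)\|+\|g\|\int_0^te^{-\ga\tau}d\tau,\label{mass}\\
\frac d{dt}V_1(n,E)+2\ga V_1(n,E)=(n_t,|E|^2)+2\ga\Re(g,E).\label{V1}
\end{gather}
Put $\|z\|_{a,K}=\|(L+K^4)^{a/4}z\|$. We fix $\eta=1/2$ if $T<\infty$ and
$\eta=\min\{1,\ga\}/2$ if $T=\infty$.

\begin{lemma}\label{l:sch}
{\rm(a)} Assume that on some time interval
\begin{equation}\label{small}
|(n,|z|^2)|+|(n_t,|z|^2)|\le\eta\|z\|_{2,K}^2\qquad\mbox{for all }z\in\coH_2.
\end{equation}
Then $\|U(t,\tau)z\|_{a,K}\le\sqrt3\,e^{\eta|t-\tau|}\|z\|_{a,K}$ on this interval
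for $|a|\le2$.

{\rm(b)} Let $|\vn(t)|_\rho\le M$ on $[0,T)$, with $\rho$ as in (\ref{rho}). Then
(\ref{small}) holds for some $K=K(M)$. If $0\le a\le2$ or $2<a<2+\rho$, the
solutions of (\ref{sch}) satisfy
\begin{equation}\label{Ea}
\|E(t)\|_a\le C_M\big(e^{-\delta t}\|E(0)\|_a+\|g\|\big).
\end{equation}
\end{lemma}
\begin{proof}
(a) Along a solution, $G=\|z\|_{2,K}^2+(n,|z|^2)$ lies between
$\frac12\|z\|_{2,K}^2$ and $\frac32\|z\|_{2,K}^2$, and
$|G'|=|(n_t,|z|^2)|\le2\eta G$. This proves the case $a=2$. The others follow by
duality and interpolation.

(b) The right side of (\ref{form}) is at most $CMK^{-2\theta}\|z\|_{2,K}^2$, which
gives (\ref{small}). Write $E=e^{-\ga t}U(t,0)E(0)+u$. By (\ref{mass}),
$\|u\|\le C\|g\|$. Hence $V_1(n,u)\ge\frac12(Lu,u)-C_M\|g\|^2$, and (\ref{V1}) for
$u$ gives $V_1'+2(\ga-\eta)V_1\le C_M\|g\|^2$. Since $u(0)=0$, we get
$\|u\|_2\le C_M\|g\|$. Together with (a), this proves (\ref{Ea}) for $a\le2$.

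Let $2<a<2+\rho$. For small $\eps>0$, (\ref{pr}) gives
$\|Ez\|_{2-\rho}\le C\|E\|_{a-\eps}\|z\|_{4-a}$. Thus
\[
\|nE\|_{a-4}+\|n_tE\|_{a-4}\le CM\|E\|_{a-\eps}.
\]
By (\ref{sch}) and interpolation, $w=E_t$ therefore satisfies
\[
\|w\|_{a-4}\le C_M(\|E\|_a+\|g\|),\qquad
\|E\|_a\le C_M(\|w\|_{a-4}+\|E\|+\|g\|).
\]
It solves (\ref{sch}) with $n_tE$ in place of $g$. Since $|a-4|\le2$, part (a) and
interpolation give, for every $\eps'>0$,
\begin{multline*}
\|w(t)\|_{a-4}\le C_Me^{(\eta-\ga)t}\|w(0)\|_{a-4}\\
+\int_0^te^{(\eta-\ga)(t-\tau)}\left[\eps'\|w\|_{a-4}+C_{M,\eps'}(\|E\|+\|g\|)\right]d\tau .
\end{multline*}
We take $\eps'=\eta/2$ and conclude by Gronwall's lemma and (\ref{mass}).
\end{proof}

\subsection{Existence}
Fix an admissible pair and let $\|Y_0\|_{\cH^{\ell,s}}\le R$. In this subsection
$Y=(\vn;E)$ solves the Galerkin system, which consists of (\ref{sch}) and
\begin{equation}\label{gal}
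n_{tt}+\alpha n_t+Ln+A\Pi|E|^2=\Pi f,\qquad Y(0)=\Pi Y_0 .
\end{equation}
It is globally solvable, because (\ref{mass}) bounds $E$ and (\ref{gal}) is linear
in $n$.

\begin{proposition}\label{p:hl}
There is $\rho\le\min\{\ell,1\}$ satisfying (\ref{rho}) such that
$|\vn(t)|_\rho\le C_R$ on $[0,T)$. If $T=\infty$, then also $|\vn(t)|_\rho\le M_0$
for $t\ge t_R$, where $M_0$ does not depend on $R$.
\end{proposition}
\begin{proof}
If $d\le3$, take $\rho=0$ and $s_d<\si<\min\{s,1\}$. If $d=4,5$, take
\[
s_d<\si<\min\{s,2\},\qquad d/2-2<\rho<\min\{\ell,\,1,\,2\si-d/2\}.
\]
Let $\theta$ be the exponent in (\ref{form}). For a large $K$, to be chosen, put
$D=K^{2-\si}$. We write $E=u+v$, where
\[
v(t)=e^{-\ga t}U(t,0)P_{\ge K}E(0).
\]
Thus $u$ solves (\ref{sch}), $\|u(0)\|_2\le C_RD$, and $\|u(t)\|\le C_R$ by
(\ref{mass}). We also write $n=p+q$, where
\begin{align*}
p_{tt}+\alpha p_t+Lp+A\Pi|u|^2&=\Pi f,& \vp(0)&=0,\\
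q_{tt}+\alpha q_t+Lq+A\Pi\big(2\Re(u\bar v)+|v|^2\big)&=0,& \vq(0)&=\vn(0).
\end{align*}

\emph{Step 1: the finite energy part.} Let $X^2=|\vp|_1^2+\|u\|_2^2$. We claim that
if $\|u\|\le\varkappa$ and $|\vq|_\rho\le B$ on $[t_0,t]$, with $B\ge1$, then
\begin{equation}\label{X}
X(t)^2\le C_\varkappa\big(e^{-\delta(t-t_0)}X(t_0)^2+B^{2/\theta}\big).
\end{equation}
Consider
\[
W=V_0(\vp)+V_1(n,u)+\eps\left[(p,p_t)_{-1}+\tfrac\alpha2\|p\|_{-1}^2\right],
\]
with $\eps=0$ if $T<\infty$ and $\eps>0$ small if $T=\infty$. When we add
(\ref{V1}) to the energy relation for $p$, the terms $(p_t,|u|^2)$ cancel:
\begin{align*}
W'={}&-(\alpha-\eps)\|p_t\|_{-1}^2-\eps(\|p\|^2+h^2\|p\|_1^2)-2\ga(Lu,u)+(q_t,|u|^2)\\
&-2\ga\left[(p+q,|u|^2)+\Re(g,u)\right]-\eps\left[(p,|u|^2)-(f,p)_{-1}\right].
\end{align*}
As $d\le5$, we have $H_1\subset L_{10/3}$ and $H_{3/4}\subset L_{20/7}$. Hence
\[
|(p,|u|^2)|\le C\|p\|_1\|u\|_{3/4}^2\le C_\varkappa X^{7/4}.
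\]
By (\ref{form}), the terms with $q$ and $q_t$ are at most
$C_\varkappa BX^{2-\theta}$. Young's inequality now gives
\[
cX^2-C_\varkappa B^{2/\theta}\le W\le CX^2+C_\varkappa B^{2/\theta}.
\]
It also gives $W'\le CW+C_\varkappa B^{2/\theta}$ if $T<\infty$, and
$W'+\delta W\le C_\varkappa B^{2/\theta}$ if $T=\infty$. This proves (\ref{X}).

In Steps 2 and 3 we put $B=D^\theta$ and assume that
\begin{equation}\label{boot}
|\vq(t)|_\rho\le B\quad\mbox{on }[0,t_*].
\end{equation}
Constants may depend on $R$, but not on $K$ or $t_*$. By (\ref{X}), $X\le CD$, and
so $\|n\|\le CD$, on $[0,t_*]$.

\emph{Step 2: the rough part of the field.} Fix $\si'\in(s_d,\si)$. By (\ref{pr}),
\[
|(p,|z|^2)|+|(p_t,|z|^2)|\le CD\||z|^2\|_1\le CD\|z\|_{1+\si'/2}^2
\le CK^{\si'-\si}\|z\|_{2,K}^2 .
\]
By (\ref{form}), the same expression with $q$ is at most
$CBK^{-2\theta}\|z\|_{2,K}^2=CK^{-\si\theta}\|z\|_{2,K}^2$. Thus, for large $K$,
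(\ref{small}) holds with the very $K$ at which we split the data.
Lemma~\ref{l:sch}(a) yields
\begin{equation}\label{v}
\|v(t)\|_a\le CK^{a-\si}e^{-\delta t},\qquad 0\le a\le\si,\quad t\le t_* .
\end{equation}

\emph{Step 3: the rough part of the density.} We show that, for some $c>0$,
\begin{equation}\label{q}
|\vq(t)|_\rho\le C(1+BK^{-c})e^{-\delta t},\qquad t\le t_* .
\end{equation}
If $d=4,5$, then $\rho<2\si-2<\si$ and $2\si>\rho+d/2$. By (\ref{pr}) and (\ref{v}),
\[
\|u\bar v\|_\rho+\||v|^2\|_\rho\le C\|u\|_2\|v\|_{2\si-2}+C\|v\|_\si^2\le Ce^{-\delta t},
\]
and (\ref{q}) follows from the first bound in Lemma~\ref{l:pl}.

Let $d\le3$. Put $v^\sharp=P_{\ge K}v$ and write
$2\Re(u\bar v)+|v|^2=F+|v^\sharp|^2$. By (\ref{agm}), (\ref{bern}) and (\ref{v}),
\begin{align*}
\|F\|&\le C(\|u\|_{L_\infty}+\|P_{<K}v\|_{L_\infty})\|v\|
\le C(D^{d/4}+K^{d/2-\si})K^{-\si}e^{-\delta t}\\
&\le CD^{d/4}K^{-\si}e^{-\delta t}=CBK^{d-2-\si d/2}e^{-\delta t},
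\end{align*}
where we used $\theta=1-d/4$. The exponent $d-2-\si d/2$ is negative because
$\si>s_d$. Next, $\si-3+d/2<0$, so the dual form of (\ref{bern}) gives
\[
\|P_{\ge K}(nv)\|_{\si-3}\le CK^{\si-3+d/2}\|nv\|_{L_1}
\le CK^{d/2-1-\si}e^{-\delta t}\le Ce^{-\delta t}.
\]
Hence $\|v^\sharp\|_{\cS^\si(I)}\le Ce^{-\delta\inf I}$ for $I\subset[0,t_*]$. We
apply the first bound of Lemma~\ref{l:pl} to $F$, and (\ref{duh}) with $r=0$,
$a=b=\si$ to $|v^\sharp|^2$. This proves (\ref{q}).

\emph{Step 4: conclusion.} Since $B\to\infty$ as $K\to\infty$, we can fix $K$ so
large that $|\vq(0)|_\rho$ and the right side of (\ref{q}) are at most $B/2$. By
continuity, (\ref{boot}) and (\ref{q}) hold on all of $[0,T)$. Thus
$|\vn|_\rho\le CD+B\le C_R$. If $T=\infty$, then (\ref{q}) and (\ref{mass}) give
$|\vq|_\rho\le1$ and $\|u\|\le1+\|g\|/\ga$ for $t\ge t_0(R)$. We use (\ref{X}) once
more, from this $t_0$ and with $B=1$, and obtain the second assertion.
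\end{proof}

\begin{proposition}\label{p:split}
We have $\|Y(t)\|_{\cH^{\ell,s}}\le C_R$ on $[0,T)$. Moreover, let $r,a\ge0$ satisfy
\begin{equation}\label{ra}
r<\tfrac52,\qquad \tfrac75r<\min\{2s-s_d,s+1\},\qquad a<\ell+2\ \mbox{ or }\ a=2 .
\end{equation}
Then for every $K$ we can write $Y(t)=Y'(t)+Y''(t)$, where
\begin{equation}\label{split}
\|Y'(t)\|_{\cH^{\ell,s}}\le C_Re^{-\delta t}\|P_{\ge K}Y_0\|_{\cH^{\ell,s}},\qquad
\|Y''(t)\|_{\cH^{r,a}}\le C_{R,K}.
\end{equation}
\end{proposition}
By (\ref{adm}) we may choose $r>\ell$ and $a>s$. Then $\cH^{r,a}$ is compactly
embedded in $\cH^{\ell,s}$.
\begin{proof}
Put $\vn_f=(0;L^{-1}\Pi f)$, which is bounded in $\cN_4$. Then
\begin{equation}\label{var}
\vn(t)=T_{t-t_0}(\vn(t_0)-\vn_f)+\vn_f-\Pi\cD_{[t_0,t]}[|E|^2](t).
\end{equation}
If (\ref{rab}) holds with $b=a\le3$, then (\ref{duh}) and (\ref{ES}) give
\begin{equation}\label{nr}
|\cD_{[t_0,t]}[|E|^2](t)|_r\le C+C\sup_{[t_0,t]}(1+\|n\|)^2\|E\|_a^2 .
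\end{equation}
Starting from Proposition~\ref{p:hl}, we use (\ref{Ea}) and
(\ref{var})--(\ref{nr}) alternately to bound, in this order,
\begin{equation}\label{chain}
\|E\|_{\min\{s,2\}},\quad |\vn|_{\min\{\ell,3/2\}},\quad \|E\|_{\min\{s,3\}},\quad
|\vn|_\ell,\quad \|E\|_s .
\end{equation}
Each step is allowed, since $(\ell,s)$, $(\frac32,2)$, $(\frac32,3)$ and $(2,3)$
are admissible. This proves the first assertion. For the second, take
\[
Y'(t)=\big(T_tP_{\ge K}\vn(0);\ e^{-\ga t}U(t,0)P_{\ge K}E(0)\big).
\]
Apply (\ref{Ea}) with $\rho=\ell$ to both parts of the field, and (\ref{var}),
(\ref{nr}) with the norm $\|E\|_{\min\{s,3\}}$ to the density.
\end{proof}

Now let $\Lambda\to\infty$ on a finite interval. The approximations are bounded in
$\cH^{\ell,s}$, and their time derivatives are bounded in $\cH^{-3,-4}$. By the
Arzel\`a--Ascoli theorem a subsequence converges weakly in $\cH^{\ell,s}$ for
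every $t$. Since $s>0$, its field components converge in $C([0,T];\coH)$. This is
enough to pass to the limit in $nE$ and $|E|^2$, and we obtain a weak solution.
Taking weak limits at each fixed $t$, we see that Proposition~\ref{p:split} holds
for this solution.

\subsection{Uniqueness and the Lipschitz property in $\cH^{0,0}$}
Let $(n^1;E^1)$ and $(n^2;E^2)$ be arbitrary weak solutions, bounded by $M$ in
$\cH^{\ell,s}$. Denote their difference by $(m;w)$ and their half-sum by
$(\wn;\wE)$. Then
\begin{equation}\label{lin}
\begin{aligned}
m_{tt}+\alpha m_t+Lm+A\big(2\Re(\wE\bar w)+F\big)&=0,\\
iw_t-Lw-\wn w+i\ga w&=m\wE+G,
\end{aligned}
\end{equation}
with $F=G=0$. Let $I=[t_0,t_1]$, $|I|\le1$, $z=|\vm|_0+\|w\|$, $Z=\sup_Iz$ and
$s'=\min\{s,3\}>s_d$. By (\ref{ES}) and (\ref{pr3}),
\[
\|\wE\|_{\cS^{s'}(I)}+\|w\|_{\cS^{s'}(I)}\le C_M,\qquad
\|w\|_{\cS^0(I)}+\|m\|_{\cW^0(I)}\le C_MZ .
\]
We use the exponents $r=0$, $\{a,b\}=\{0,s'\}$. First, (\ref{duh}) gives
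$|\vm(t)|_0\le Cz(t_0)+C_M|I|^{2/3}Z$ on $I$. Next, since $\wn$ is real,
\[
\|P_{<K}w(t)\|^2\le\|w(t_0)\|^2+
2\Im\int_{t_0}^t\big(\wn P_{\ge K}w+m\wE,\,P_{<K}w\big)\,d\tau .
\]
We have $\|P_{\ge K}w\|_{\cS^0(I)}\le C_MK^{-s'}$. So Proposition~\ref{p:tri}
bounds the integral by $C_MK^{-s'}+C_M|I|^{2/3}Z^2$. Letting $K\to\infty$ we find
\[
Z^2\le Cz(t_0)^2+C_M|I|^{2/3}Z^2 .
\]
Hence $Z\le Cz(t_0)$ whenever $|I|\le c_M$. Iteration proves uniqueness. Together
with Proposition~\ref{p:split} it also proves (\ref{lip}).

\subsection{Continuity and energy balance}
Let $Y_k\to Y_0$ in $\cH^{\ell,s}$ and $t_k\to t$. Then
$\sup_k\|P_{\ge K}Y_k\|_{\cH^{\ell,s}}\to0$ as $K\to\infty$. By (\ref{split}) the
sequence $S_{t_k}Y_k$ is totally bounded in $\cH^{\ell,s}$. By (\ref{lip}) and weak
continuity in time, its only limit point is $S_tY_0$. This proves joint continuity.

For the same reason the Galerkin approximations converge strongly in
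$\cH^{\ell,s}$ for each $t$. They satisfy (\ref{en}), by (\ref{V1}) and the
multiplier $A^{-1}n_t$ in (\ref{gal}). The functionals $V_0,V_1$ are continuous on
$\cH^{1,2}$ and bounded on bounded sets, so (\ref{en}) passes to the limit when
$\ell\ge1$, $s\ge2$. Theorem~\ref{t:wp} is proved.

\section{Global attractor}\label{s:at}
From now on $\alpha,\ga>0$. We first construct the attractor and show that it is
bounded in $\cH^{2,3}$. Then we prove a stabilizability estimate in $\cH^{1,1}$,
which yields both finite dimension and analyticity.

\subsection{Dissipativity}
\begin{lemma}\label{l:dis}
For admissible $(\ell,s)$ the system $(\cH^{\ell,s},S_t)$ has a bounded absorbing set.
\end{lemma}
\begin{proof}
It suffices to argue for the Galerkin approximations. By Proposition~\ref{p:hl},
$|\vn|_\rho\le M_0$ for $t\ge t_R$. We go through the list (\ref{chain}) again,
starting each step at a time $t_0$ after which the previous bounds hold. The norm
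in question is then at most $C(1+C_Re^{-\delta(t-t_0)})$, where $C$ depends only on
those bounds. After five steps we have a bound independent of $R$, valid from a
time which depends only on $R$.
\end{proof}

\subsection{Asymptotic compactness}
By (\ref{split}) with $K=2$, every bounded set of $\cH^{\ell,s}$ is attracted by a
ball of $\cH^{r,a}$, which is compact if $r>\ell$ and $a>s$. Together with
Lemma~\ref{l:dis} and the continuity of $S_t$, this gives a global attractor
$\frA^{\ell,s}$ (see \cite[Chapter~I]{Te}).

Letting $t\to\infty$ in (\ref{split}) we also see that a strictly invariant bounded
subset of $\cH^{\ell,s}$ is bounded in $\cH^{r,a}$ whenever (\ref{ra}) holds. So
$\frA^{\ell,s}$ is bounded in $\cH^{r,2}$ for some $r>\ell$. The pair
$(\min\{r,1\},2)$ is admissible. Applying the same observation three more times, we
find that $\frA^{\ell,s}$ is bounded in $\cH^{3/2,2}$, in $\cH^{3/2,3}$ and in
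$\cH^{2,3}$. One more application gives boundedness in $\cH^{2,a}$ for all $a<4$,
and hence in every admissible space. A global attractor contains every bounded
strictly invariant set. Therefore all the sets $\frA^{\ell,s}$ coincide, and we
denote them by $\frA$.

\subsection{Stabilizability estimate and dimension}\label{s:dim}
Let $(\wn;\wE)$ be the half-sum of two full trajectories in $\frA$. By the bound in
$\cH^{2,3}$ and (\ref{ES}),
\begin{equation}\label{bg}
\sup_{\R}\,(\|\wn_t\|+\|\wn\|_2)+\|\wE\|_{\cS^3(\R)}\le C .
\end{equation}

\begin{proposition}[Stabilizability estimate]\label{p:st}
Let $(\vm;w)\in L_\infty(t_0,t;\cH^{1,1})$ solve (\ref{lin}) with
$F,G\in L_\infty(t_0,t;\coH_1)$, and put $z=|\vm|_1+\|w\|_1$. Then
\begin{equation}\label{st}
z(t)\le C_0e^{-\delta(t-t_0)}z(t_0)+
C_0\sup_{[t_0,t]}\big(K^{-1/2}z+\|P_{<K}w\|_1+\|F\|_1+\|G\|_1\big),
\end{equation}
where $C_0\ge1$ and $\delta>0$ depend neither on $K$ nor on the trajectories.
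\end{proposition}
\begin{proof}
By (\ref{lin}), (\ref{pr3}) and (\ref{bg}), for $I\subset[t_0,t]$,
\[
\|P_{\ge K}w\|_{\cS^{1/2}(I)}\le K^{-1/2}\|w\|_{\cS^1(I)}
\le CK^{-1/2}\sup_I\,(z+\|G\|_1).
\]
We apply (\ref{duh}) with $(r,a,b)=(1,3,\frac12)$ to $\wE$ and $P_{\ge K}w$. By
(\ref{pr}), multiplication by $\wE$ is bounded in $\coH_1$, so the first bound of
Lemma~\ref{l:pl} applies to the rest of the source. This proves (\ref{st}) with
$|\vm(t)|_1$ on the left.

Multiplication by $\wn$ maps $\coH_1$ to $\coH$, again by (\ref{pr}). Hence the
$L_2$ balance relation holds for the second equation in (\ref{lin}), and for a
given right side and initial value its solution in $L_\infty(t_0,t;\coH_1)$ is
unique. So $w$ is the limit of Galerkin approximations, and Lemma~\ref{l:sch} gives
\[
\|w(t)\|_1\le Ce^{-\delta(t-t_0)}\|w(t_0)\|_1+
C\int_{t_0}^te^{-\delta(t-\tau)}(\|m\|_1+\|G\|_1)\,d\tau .
\]
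It remains to insert the bound for $|\vm|_1$.
\end{proof}

Fix $K$ and $t_1$ so that $2C_0^2K^{-1/2}\le1/8$ and $C_0e^{-\delta t_1}\le1/8$. For
the difference of two trajectories in $\frA$, (\ref{st}) gives
$\sup_{[0,t_1]}z\le2C_0\big(z(0)+\sup_{[0,t_1]}\|P_{<K}w\|_1\big)$, and then
\begin{equation}\label{sqz}
z(t_1)\le\tfrac14z(0)+C_1\sup_{[0,t_1]}\|P_{<K}w\|_1 .
\end{equation}
By (\ref{lip}) and (\ref{lin}), $P_{<K}w$ and $P_{<K}w_t$ are bounded by $Cz(0)$ on
$[0,t_1]$. By the Arzel\`a--Ascoli theorem there is thus an integer $k_0$ with the
following property. For any $\eps>0$, a subset of $\frA$ of diameter at most $\eps$
in the norm $z$ can be divided into $k_0$ parts, within each of which the last term
of (\ref{sqz}) is at most $\eps/4$. Its image under $S_{t_1}$ is then covered by
$k_0$ sets of diameter at most $\eps/2$. Since $S_{t_1}\frA=\frA$, the fractal
dimension of $\frA$ in $\cH^{1,1}$ is at most $\log_2k_0$.

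For solutions of (\ref{lin}) which are bounded in $\cH^{1,1}$ on $\R$, we let
$t_0\to-\infty$ in (\ref{st}) and obtain
\begin{equation}\label{full}
\sup_\R\,(|\vm|_1+\|w\|_1)\le C\sup_\R\,(\|P_{<K}w\|_1+\|F\|_1+\|G\|_1).
\end{equation}

\subsection{Analyticity in time variable}
Below $\sup$ is the essential supremum over $\R$. Define the spaces $\cZ$ and
$\cY$ by the norms
\[
\|\varphi\|_\cZ=\sup\,(\|\varphi\|_3+\|\varphi_t\|_1),\qquad
\|\varphi\|_\cY=\sup\,(\|\varphi\|_1+\|\varphi_t\|_1).
\]
By (\ref{pr}),
\begin{equation}\label{alg}
\|\varphi\psi\|_1\le C\|\varphi\|_1\|\psi\|_{11/4},\qquad
\|\varphi\psi\|_\cY\le C\|\varphi\|_\cZ\|\psi\|_\cZ .
\end{equation}
Let $(n;E)$ be a full trajectory in $\frA$. For $\tau>0$ put
\[
\partial^\tau\varphi=\tau^{-1}\big(\varphi(\cdot+\tau)-\varphi\big),\qquad
\widetilde\varphi=\tfrac12\big(\varphi(\cdot+\tau)+\varphi\big).
\]
The pair $(\partial^\tau n;\partial^\tau E)$ solves (\ref{lin}) with $F=G=0$, and
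$P_{<K}E_t$ is bounded by (\ref{eq}). Letting $\tau\to0$ in (\ref{full}) we get
$\sup\,(\|n_{tt}\|_{-1}+\|n_t\|_1+\|E_t\|_1)\le C$. The first equation in
(\ref{eq}) then bounds $\|n\|_3$. Thus
\begin{equation}\label{Z0}
\|n\|_\cZ+\|E\|_\cZ\le C .
\end{equation}

\begin{lemma}\label{l:Z}
If $m,w\in\cZ$ solve (\ref{lin}) on $\R$ with $F,G\in\cY$, then
\[
\|m\|_\cZ+\|w\|_\cZ\le C\Gamma,\qquad
\Gamma=\sup\|w\|_1+\|F\|_\cY+\|G\|_\cY .
\]
\end{lemma}
\begin{proof}
By (\ref{full}), $\sup|\vm|_1\le C\Gamma$. The equations then show that $m_{tt}$ is
bounded in $H_{-1}$, that $\sup\|P_{<K}w_t\|_1\le C\Gamma$, and that
\begin{equation}\label{ell}
\|m\|_3+\|w\|_3\le C(\|m_{tt}\|_{-1}+\|w_t\|_{-1}+\Gamma).
\end{equation}
The pair $(m_t;w_t)$ solves (\ref{lin}) with $F_t+2\Re(\wE_t\bar w)$ and
$G_t+\wn_tw+m\wE_t$ in place of $F$ and $G$. By (\ref{full}), (\ref{alg}) and
(\ref{Z0}),
\[
\sup\,(\|m_{tt}\|_{-1}+\|m_t\|_1+\|w_t\|_1)\le
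C\Gamma+C\sup\,(\|m\|_{11/4}+\|w\|_{11/4}).
\]
We combine this with (\ref{ell}) and absorb the last term by interpolation between
$H_1$ and $H_3$.
\end{proof}

Let $Z_k=\|n^{(k)}\|_\cZ+\|E^{(k)}\|_\cZ$. Assume that $k\ge1$ and that
$Z_0,\dots,Z_{k-1}$ are finite. We differentiate (\ref{eq}) $k-1$ times and use
$\partial^\tau(\varphi\psi)=\widetilde\psi\,\partial^\tau\varphi+
\widetilde\varphi\,\partial^\tau\psi$. It follows that $m=\partial^\tau n^{(k-1)}$
and $w=\partial^\tau E^{(k-1)}$, which belong to $\cZ$, solve (\ref{lin}) with
\begin{align*}
F&=2\Re\sum_{j=0}^{k-2}\binom{k-1}j\wE^{(k-1-j)}\,\overline{\partial^\tau E^{(j)}},\\
G&=\sum_{j=0}^{k-2}\binom{k-1}j\left[\wE^{(k-1-j)}\partial^\tau n^{(j)}
+\wn^{(k-1-j)}\partial^\tau E^{(j)}\right].
\end{align*}
The difference quotients in these sums are bounded in $\cZ$ by $Z_{j+1}$, and
$\sup\|w\|_1\le Z_{k-1}$. We apply Lemma~\ref{l:Z} and (\ref{alg}) and let
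$\tau\to0$. This shows that $Z_k$ is finite and
\[
Z_k\le C_2\Big(Z_{k-1}+\sum_{j=1}^{k-1}\binom kjZ_jZ_{k-j}\Big),
\]
with $C_2$ independent of $k$ and of the trajectory. Let $c_0$ be a uniform bound
for $Z_0$. By induction $Z_k/k!\le c_k$, where
$c_k=C_2\big(c_{k-1}+\sum_{j=1}^{k-1}c_jc_{k-j}\big)$. The numbers $c_k$, $k\ge1$,
are the Taylor coefficients of the solution of
\[
y=C_2\big(x(c_0+y)+y^2\big),\qquad y(0)=0,
\]
which is analytic near $x=0$ by the implicit function theorem. Hence
$Z_k\le M_1^{k+1}k!$ for some $M_1$.

Finally, we differentiate (\ref{eq}) $k$ times and solve for $Ln^{(k)}$ and
$LE^{(k)}$. Since $\|\varphi\psi\|_2\le C\|\varphi\|_3\|\psi\|_3$, we get
\[
\|n^{(k)}\|_4+\|E^{(k)}\|_4\le
C\Big(1+Z_k+Z_{k+1}+\sum_{j=0}^k\binom kjZ_jZ_{k-j}\Big).
\]
This proves (\ref{an}), and so statements (2) and (3) of Theorem~\ref{t:at}. By (2)
and interpolation, the identity map on $\frA$ is H\"older continuous from
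$\cH^{1,1}$ to every admissible $\cH^{\ell,s}$. Thus statement (1) follows from
Section~\ref{s:dim}.

\subsection{Spatial regularity}
By (\ref{an}), the real vector $\Theta=(n,\Re E,\Im E)$ extends to a holomorphic
function on the strip $|\Im t|<1/M$ with values in $(\coH_4)^3$, uniformly bounded
on every smaller strip. By the identity theorem the extension still satisfies the
equations, which have the form
\begin{equation}\label{sys}
h^2\Delta^2\Theta=\Phi(\Theta,\nabla\Theta,\Delta\Theta,\Theta_t,\Theta_{tt})
+(f,-\Re g,-\Im g)
\end{equation}
with a polynomial $\Phi$, and the boundary conditions (\ref{bc}).

For $j\ge4$ the space $H^j(\Om)$ is an algebra. So if $\Theta$ is holomorphic with
values in $H^j(\Om)$, then $\Phi$ is holomorphic with values in $H^{j-2}(\Om)$. For
smooth loads, two applications of Dirichlet elliptic regularity show that $\Theta$
is holomorphic with values in $H^{j+2}(\Om)$, with uniform bounds on smaller
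strips. Induction on $j$ proves the first part of statement (4).

If $f,g$ are analytic in $\omega$, the same induction with interior estimates shows
that $\Theta$ is a $C^\infty$ function of $(x,\xi,\zeta)$ for $x\in\omega$ and
$t=\xi+i\zeta$ in the strip. It is harmonic in $(\xi,\zeta)$, and so
\[
\Delta^2\Theta=(\Delta+\partial_\xi^2+\partial_\zeta^2)^2\Theta .
\]
Hence (\ref{sys}) can be read as a semilinear elliptic system for
$(\Re\Theta,\Im\Theta)$ in $d+2$ variables. Its principal part is the bilaplacian
and its lower order terms are analytic. Smooth solutions of analytic elliptic
systems are real analytic in the interior \cite{Mo}. Restricting to $\zeta=0$, we
complete the proof of Theorem~\ref{t:at}.

\end{document}
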